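# Wide subalgebras via the trace form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panyushev proved that the simple modules of a complex semisimple Lie algebra remain indecomposable over three families of nilpotent subalgebras. For each family he constructed a positive grading on an endomorphism algebra. We replace the three proofs by one short argument with an orthogonal projection, which uses no grading, positivity or nilpotence. The same argument answers Panyushev's question on nilpotent radicals of epimorphic subalgebras.

## 1. Introduction

Let $\mathfrak g$ be a complex semisimple Lie algebra with Cartan subalgebra $\mathfrak t$, root system $\Delta$ and root spaces $\mathfrak g_\gamma$. All modules are finite-dimensional, and $M^{\mathfrak a}$ denotes the space of vectors in $M$ killed by $\mathfrak a$.

A subalgebra $\mathfrak a\subset\mathfrak g$ is **wide** if no simple $\mathfrak g$-module $V$ is a direct sum of two nonzero $\mathfrak a$-submodules. Equivalently, $(\operatorname{End}V)^{\mathfrak a}$ never contains an idempotent other than $0$ and $1$.

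A set $\Gamma\subset\Delta$ is *closed* if $\alpha,\beta\in\Gamma$ and $\alpha+\beta\in\Delta$ imply $\alpha+\beta\in\Gamma$. The *closure* of a set of roots is the smallest closed set containing it. As in [P], the *nilpotent radical* of an algebraic subalgebra is the Lie algebra of the unipotent radical of the corresponding group.

**Theorem 1** (Panyushev [P, Theorems 2.3, 3.4, 4.2 and Remark 2.5]).

* **(A)** *If a parabolic subalgebra $\mathfrak p$ contains no simple ideal of $\mathfrak g$, then its nilpotent radical is wide.*
* **(B)** *If a nilpotent element $e$ has nonzero projection to every simple ideal of $\mathfrak g$, then the nilpotent radical of its centraliser $\mathfrak g^e$ is wide.*
* **(C)** *Let $\mathfrak a$ be a subalgebra normalised by $\mathfrak t$, and put $\Delta_{\mathfrak a}=\{\gamma\in\Delta:\mathfrak g_\gamma\subset\mathfrak a\}$. Then $\mathfrak a$ is wide if and only if the closure of $\Delta_{\mathfrak a}\cup(-\Delta_{\mathfrak a})$ is $\Delta$.*

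Panyushev assumes in (C) that $\mathfrak a$ consists of nilpotent elements. Douglas and Repka removed this assumption [DR, Corollary 3.10]. Casati [C] had earlier treated certain abelian subalgebras of $\mathfrak{sl}_{n+1}$.

### Known proofs

The proofs I know all grade the associative algebra $(\operatorname{End}V)^{\mathfrak a}$. They show that its degree-zero part consists of scalars and that the remaining part is nilpotent.

* Panyushev decomposes $V\otimes V^*$ into simple modules and proves a separate positivity statement for each family. For (A) he uses positivity of the inverse Cartan matrix. For (B) he shows that the nilpotent radical and an opposite nilpotent element generate $\mathfrak g$. For (C) he confines the weights to a strictly convex cone.
* Douglas and Repka avoid the cone in (C). They show that opposite nonzero weights cannot both occur, and then prove nilpotence by a pigeonhole argument on partial sums of weights. They also obtain a criterion for each individual $V$.

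The Kac–Moody extension of Douglas and Ali [DA] proves wideness when $\mathfrak a$ contains the Cartan subalgebra, so that only degree zero occurs. There is also a general theorem that indecomposable graded modules stay indecomposable when the grading is forgotten [GG, CF]. It rests on the theory of graded local rings, and we do not use it.

### What is new

Call a subalgebra $\mathfrak q$ **epimorphic** if $M^{\mathfrak q}=M^{\mathfrak g}$ for every $\mathfrak g$-module $M$ (cf. [BB] and [P, §5.2]). Call a subalgebra $\mathfrak l$ **reductive in $\mathfrak g$** if every $\mathfrak g$-module is completely reducible over $\mathfrak l$. For example, $\mathfrak t$ is reductive in $\mathfrak g$, and so is the Lie algebra of any reductive algebraic subgroup.

**Theorem 2.** *Let $\mathfrak a$ be a subalgebra contained in no proper ideal of $\mathfrak g$. Suppose that $\mathfrak a$ is normalised by a subalgebra $\mathfrak l$, reductive in $\mathfrak g$, such that $\mathfrak l+\mathfrak a$ is epimorphic. Then $\mathfrak a$ is wide.*

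The proof uses only linear algebra and Schur's lemma. For each family in Theorem 1, the hypotheses take a few lines to check. Thus one argument replaces three. The decomposition of $V\otimes V^*$, the lemmas on graded algebras, the three positivity statements and the nilpotence step are all no longer needed.

Theorem 2 also settles Question 1 of [P], to which I have found no earlier answer (Corollary 3). The proof of Theorem 1 is contained in Sections 2 and 3.

## 2. Proof of Theorem 2

We use an observation of Bien and Borel [BB, Theorem 1].

> $(*)$ If $\mathfrak q$ is epimorphic, then every $\mathfrak q$-direct summand of a $\mathfrak g$-module $M$ is a $\mathfrak g$-submodule.

Indeed, the projection onto the summand lies in $(\operatorname{End}M)^{\mathfrak q}=(\operatorname{End}M)^{\mathfrak g}$.

Put $\mathfrak q=\mathfrak l+\mathfrak a$. Let $V$ be a simple $\mathfrak g$-module, and let $M=\mathfrak{sl}(V)$ be the $\mathfrak g$-module of traceless operators on $V$. The symmetric form $(x,y)\mapsto\operatorname{tr}(xy)$ on $M$ is invariant and nondegenerate. By Schur's lemma, $M^{\mathfrak g}=0$. Since $\mathfrak l$ normalises $\mathfrak a$, the spaces $A=M^{\mathfrak a}$ and $A\cap A^\perp$ are $\mathfrak l$-stable. Choose an $\mathfrak l$-stable subspace $S$ with
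$$A=(A\cap A^\perp)\oplus S .$$

The space $S$ is $\mathfrak q$-stable, because $\mathfrak a$ kills it. The form is nondegenerate on $S$, because $S$ complements the kernel of the form on $A$. Hence $M=S\oplus S^\perp$ as $\mathfrak q$-modules, and $S$ is a $\mathfrak g$-submodule by $(*)$. Its annihilator is an ideal of $\mathfrak g$ containing $\mathfrak a$, so it is all of $\mathfrak g$. Thus $S\subset M^{\mathfrak g}=0$. In other words, **the trace form vanishes on $A$.**

Now suppose $V=V_1\oplus V_2$, where $V_1$ and $V_2$ are nonzero $\mathfrak a$-submodules. Let $d$ act as the scalar $\dim V_2$ on $V_1$ and as $-\dim V_1$ on $V_2$. Then $d\in A$ and $\operatorname{tr}(d^2)>0$, a contradiction. $\square$

Detecting decomposability by the trace form is a classical idea, going back to Dickson's description of the radical of a matrix algebra. The new step is to apply $(*)$ to a nondegenerate part of $A$.

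## 3. Proof of Theorem 1

Like the earlier proofs, we use one textbook fact about an $\mathfrak{sl}_2$-triple $(e,h,f)$ acting on a finite-dimensional module:
$$ev=hv=0\quad\Longrightarrow\quad fv=0. \tag{1}$$
To see this for $v\ne0$, take the largest $k\ge 0$ with $f^kv\neq0$. Then $0=ef^{k+1}v=-k(k+1)f^kv$, so $k=0$.

Applied to the triple of a root $\gamma$, this gives
$$\mathfrak t v=\mathfrak g_\gamma v=0\quad\Longrightarrow\quad \mathfrak g_{-\gamma}v=0. \tag{2}$$

**(A).** We may assume that $\mathfrak p$ contains $\mathfrak t$ and all positive root spaces. Then $\mathfrak p$ is epimorphic by (2). Write $\mathfrak p=\mathfrak l\oplus\mathfrak a$, where $\mathfrak a$ is the nilpotent radical and $\mathfrak l$ is the standard Levi subalgebra, which is reductive in $\mathfrak g$. Since $\mathfrak p$ contains no simple ideal, $\mathfrak a$ contains a root space of every simple ideal. So $\mathfrak a$ lies in no proper ideal, and Theorem 2 applies.

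**(B).** Include $e$ in an $\mathfrak{sl}_2$-triple $(e,h,f)$. We recall the standard description of the centraliser [CM, Chapter 3], which is also the starting point in [P]. One has $\mathfrak g^e=\mathfrak c\oplus\mathfrak a$, where the centraliser $\mathfrak c$ of the triple is reductive in $\mathfrak g$, and the nilpotent radical $\mathfrak a$ is the sum of the eigenspaces of $\operatorname{ad}h$ in $\mathfrak g^e$ with positive eigenvalue.

Take $\mathfrak l=\mathbb Ch\oplus\mathfrak c$. It normalises $\mathfrak a$, and it is reductive in $\mathfrak g$ because $h$ is semisimple and commutes with $\mathfrak c$. By (1), a vector killed by $\mathfrak l+\mathfrak a=\mathbb Ch+\mathfrak g^e$ is killed by $f$. An $\mathfrak{sl}_2$-module is generated by its highest weight vectors, so
$$\mathfrak g=\sum_{k\ge0}(\operatorname{ad}f)^k\mathfrak g^e ,$$
and the vector is killed by $\mathfrak g$. Thus $\mathfrak l+\mathfrak a$ is epimorphic. Since $e\in\mathfrak a$, no proper ideal contains $\mathfrak a$, and Theorem 2 applies.

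**(C).** Let $\Gamma$ be the closure of $\Delta_{\mathfrak a}\cup(-\Delta_{\mathfrak a})$. Note that $\Gamma=-\Gamma$.

Suppose $\Gamma=\Delta$, and take $\mathfrak l=\mathfrak t$. Let $v$ be killed by $\mathfrak t+\mathfrak a$. The set $\{\gamma:\mathfrak g_\gamma v=0\}$ contains $\pm\Delta_{\mathfrak a}$ by (2). It is closed, since $[\mathfrak g_\alpha,\mathfrak g_\beta]=\mathfrak g_{\alpha+\beta}$ whenever $\alpha+\beta$ is a root. So it equals $\Delta$, and $\mathfrak t+\mathfrak a$ is epimorphic. The roots of a proper ideal form a proper closed symmetric subset of $\Delta$, so no proper ideal contains $\mathfrak a$. Theorem 2 applies.

Suppose $\Gamma\ne\Delta$. Here we argue as in [P]. The subalgebra $\mathfrak k=\mathfrak t\oplus\bigoplus_{\gamma\in\Gamma}\mathfrak g_\gamma$ contains $\mathfrak a$. It preserves its Killing-orthogonal complement $\mathfrak m=\bigoplus_{\gamma\notin\Gamma}\mathfrak g_\gamma$. Choose a simple ideal $\mathfrak g'$ having a root outside $\Gamma$. Then
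$$\mathfrak g'=(\mathfrak g'\cap\mathfrak k)\oplus(\mathfrak g'\cap\mathfrak m)$$
splits the simple $\mathfrak g$-module $\mathfrak g'$ into two nonzero $\mathfrak a$-submodules. So $\mathfrak a$ is not wide. $\square$

The root criterion for $\mathfrak t+\mathfrak a$ to be epimorphic, whose sufficiency we reproved above, is due to Pommerening [Po, Korollar 3.6]. In [P, Proposition 5.4], the link between epimorphic and wide regular subalgebras is deduced from (C). We have proved the implication from epimorphic to wide directly, and deduced (C) from it.

## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1. Panyushev's question

Question 1 of [P] asks whether the nilpotent radical of an algebraic epimorphic subalgebra is wide. The subalgebra $\mathfrak g$ itself must be excluded. For simple $\mathfrak g$ this is the only exception.

**Corollary 3.** *Let $\mathfrak q\subset\mathfrak g$ be an algebraic epimorphic subalgebra with nilpotent radical $\mathfrak a$. Then $\mathfrak a$ is wide if and only if $\mathfrak q$ projects surjectively onto no simple ideal of $\mathfrak g$. In particular, if $\mathfrak g$ is simple and $\mathfrak q\neq\mathfrak g$, then $\mathfrak a$ is wide.*

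*Proof.* The Levi decomposition of algebraic groups [M] gives $\mathfrak q=\mathfrak l\oplus\mathfrak a$ with $\mathfrak l$ reductive in $\mathfrak g$. Let $\pi:\mathfrak g\to\mathfrak g'$ be the projection to a simple ideal.

If $\pi(\mathfrak q)=\mathfrak g'$, then $\pi(\mathfrak a)$ is a nilpotent ideal of $\mathfrak g'$, hence zero. So $\mathfrak a$ kills the simple module $\mathfrak g'$, which has dimension at least $3$, and $\mathfrak a$ is not wide.

Conversely, suppose $\mathfrak a$ is not wide. By Theorem 2, $\pi(\mathfrak a)=0$ for some such $\pi$. Then $\mathfrak g'$ is a completely reducible $\mathfrak q$-module, so its submodule $\pi(\mathfrak q)$ is an ideal by $(*)$. This ideal is nonzero, since $(\mathfrak g')^{\mathfrak q}=(\mathfrak g')^{\mathfrak g}=0$. Hence $\pi(\mathfrak q)=\mathfrak g'$. $\square$

### 4.2. The positive gradings

Theorems 2.3 and 3.4 of [P] also record the intermediate result that $(\operatorname{End}V)^{\mathfrak a}=\mathbb C\,\mathrm{Id}\oplus A$ is graded by the nonnegative integers, with only scalars in degree zero. For completeness we recover this too. Keep the notation of Section 2, where we saw that a $\mathfrak g$-submodule of $M$ killed by $\mathfrak a$ is zero. We must show that the grading element has positive integer eigenvalues on $A$.

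In (A), the grading element $z\in\mathfrak t$ takes the value $0$ on the simple roots of $\mathfrak l$ and $1$ on the other simple roots. Its eigenvalues on $M$ are integers, since the weights of $M$ lie in the root lattice. Let $m$ be an eigenvalue on $A$. Its eigenspace in $A$ is $\mathfrak p$-stable, so it contains a highest weight vector. On the $\mathfrak g$-module $N\neq0$ generated by this vector, $z$ has trace zero and largest eigenvalue $m$. If $m\le0$, then $z$ kills $N$, and so does $\mathfrak a=[z,\mathfrak a]$. This is impossible, so $m>0$.

In (B), the grading element is $h$. Its eigenvalues on $A\subset M^e$ are nonnegative integers. Its kernel in $A$ is $\mathfrak g^e$-stable and is killed by $f$, by (1). So this kernel is a $\mathfrak g$-submodule killed by $\mathfrak a$, and is therefore zero.

### 4.3. A direct computation when $\mathfrak l=\mathfrak t$

In this case the vanishing of the trace form on $A$ can also be seen by hand. Write $x\in A$ as a sum of weight components $x_\mu\in A$. Operators commuting with $\mathfrak t+\mathfrak a$ commute with $\mathfrak g$, so they are scalars. Hence $x_0=0$, and each product $x_\mu x_{-\mu}$ is a scalar. Operators of nonzero weight are nilpotent, so these scalars vanish and
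$$\operatorname{tr}(x^2)=\sum_\mu\operatorname{tr}(x_\mu x_{-\mu})=0 .$$
This variant is closer to [GG, CF] and to [DR], where the weight-zero part of a square is also examined.
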